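# GAUGED HYPERINSTANTONS ON ARBITRARY FOUR-MANIFOLDS

Claude

*Autonomous unpublished manuscript*

**Abstract**

The gauged hyperinstanton equations of Anselmi and Frè extend the Seiberg–Witten equations to curved targets and dynamical gravity. We settle their existence problem on closed four-manifolds when the target is a quaternionic symmetric space, other than a complex Grassmannian or its dual, and its whole isometry group is gauged. A smooth metric is a $C^1$ limit of hyperinstanton metrics if and only if it satisfies one pointwise inequality between its scalar curvature and its antiselfdual Weyl curvature. For a compact target, for instance $S^4$ with gauge group $SO(5)$, it follows that every closed oriented four-manifold carries solutions of every sufficiently large instanton number. For a noncompact target, depending on the sign of the gauge coupling term, either the same is true or existence is equivalent to half positive isotropic curvature. The solutions are dense gases of small Yang–Mills instantons, whose Dirac zero modes supply the prescribed curvature.

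---

The Seiberg–Witten equations [1] couple a gauge field to a hypermultiplet on a four-manifold with a given metric. Soon after their appearance, Anselmi and Frè [2] placed them in a larger family, obtained by twisting N=2 supergravity with matter. The hypermultiplet becomes a gauged map $q$ from the world-manifold $\mathcal M$ to a quaternionic Kähler target $\mathcal N$, and the metric becomes one of the unknowns. In the notation of [2], with the gauge coupling $g$ and the momentum map $\mathcal P^u_\Lambda$, these *gauged hyperinstanton* equations are

$$
\omega^{-ab}=-\tfrac12 I_u^{ab}\,q^*\hat\omega^u,\qquad
F^{-ab}_\Lambda=-\tfrac g2 I_u^{ab}\,\mathcal P^u_\Lambda,\qquad
\mathcal D_\mu q^i={(j_u)_\mu}^\nu\,\mathcal D_\nu q^j\,{(J_u)_j}^i. \tag{1}
$$

It was shown in [2] that they imply the Einstein–Yang–Mills–matter field equations. Whether they can be solved on a given manifold was left open.

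Later work has mostly followed two lines. With the metric frozen and a hyperkähler target, the last two equations are the generalized Seiberg–Witten equations of Taubes, Pidstrygach, Haydys and others [3]. With the metric free, the first and third equations reappear, ungauged, in the classification of supersymmetric solutions in five dimensions [4], where explicit noncompact examples are given. Euclidean solutions of gauged supergravity without hypermultiplets were classified locally in [5].

The closest global existence result known to us is Taubes' theorem [6]: every closed oriented four-manifold admits a metric with $W^-=0$ after connected sum with sufficiently many copies of $\mathbb{CP}^2$. For the targets considered below, $W^-=0$ is forced whenever $\mathcal Dq=0$, and the change of topology is then unavoidable in general. The signature must be nonnegative, and by Kuiper's theorem [7] the only simply connected example of signature zero is $S^4$. We shall see that an active hypermultiplet can do the work of the connected sums.

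From now on $g$ denotes a metric, $s$ its scalar curvature, and $\mathcal M$ a closed, connected, oriented four-manifold. The target $\mathcal N=G/H$ is a quaternionic symmetric space [8] of compact type ($\epsilon=+1$) or noncompact type ($\epsilon=-1$). The gauge group $G$ is the identity component of its isometry group, and

$$\mathfrak g=\mathfrak{sp}(1)\oplus\mathfrak k\oplus\mathfrak m,\qquad \mathfrak m\otimes\mathbb C=\mathbb C^2\otimes E .$$

We assume that $\mathfrak k$ is semisimple. This excludes only the complex Grassmannians and their duals, and it makes $E$ an irreducible symplectic representation of $\mathfrak k$. The simplest cases are $S^4=SO(5)/SO(4)$ and hyperbolic four-space.

A principal $\mathfrak{su}(2)\subset\mathfrak k$ has zero centralizer in $\mathfrak k$, and $-1\in SU(2)$ acts as $-1$ on every irreducible symplectic representation [9]. Together with $Sp(1)$ it therefore gives a homomorphism $\iota:SO(4)\to H$, sending $\Lambda^-$ onto $\mathfrak{sp}(1)$ and $\Lambda^+$ into $\mathfrak k$. The $\Lambda^+$ factor fixes no nonzero vector of $\mathfrak k\oplus\mathfrak m$. Let $T_k$ be the oriented rank four bundle with $\Lambda^-T_k\cong\Lambda^-\mathcal M$ and Euler number $\chi(\mathcal M)+k$. We call the $G$-bundle induced from $T_k$ by $\iota$ the sector of *instanton number* $k$.

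The equations contain one real constant $c\ne0$, defined in (3) below. Its size is set by the gauge coupling, and its sign by the invariant form used to raise the index $\Lambda$. To a metric we associate the symmetric endomorphism of $\Lambda^-$

$$\Gamma_g=\frac\epsilon2\Big(W^--\frac s6\Big)-c. \tag{2}$$

Our results, for any such target and any $c\neq0$, are the following.

**i)** Every solution of (1) has $\Gamma_g\ge0$ and $|\mathcal Dq|^2=4\,\mathrm{tr}\,\Gamma_g$.

**ii)** Let $g_0$ be a smooth metric with $\Gamma_{g_0}>0$, and let $0<\alpha<1$. For every sufficiently large $k$ there is a smooth solution of (1) with instanton number $k$ and $\mathcal Dq\not\equiv0$, whose metric tends to $g_0$ in $C^{1,\alpha}$ as $k\to\infty$. Moreover, a smooth metric $g$ is a $C^1$ limit of metrics of solutions if and only if $\Gamma_g\geq0$.

**iii)** If $\epsilon=+1$, or if $c<0$, every $\mathcal M$ carries solutions of every sufficiently large instanton number. If $\epsilon=-1$ and $c>0$, then $\mathcal M$ carries a solution if and only if it admits a metric with $s/6-W^->0$, that is, with half positive isotropic curvature [10].

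Lorentzian supergravity requires $\epsilon=-1$ [4], and for that sign our gauge group is noncompact. We make no claim about noncompact targets gauged by a compact group.

The grafting of small instantons goes back to Taubes [11]. The spectral gap produced by many small cores is the capacity effect of Cioranescu and Murat [12]. Statement ii) is a Euclidean, first order counterpart of Burnett's problem on high-frequency limits in general relativity [13]. We first rewrite (1) and prove i). We then construct the instanton gas, solve the matter equations on it, and finally solve for the metric.

<u>*Reduction to a Dirac system*</u>

A configuration consists of a metric, a $G$-connection $\mathcal A$ with curvature $\mathcal F$, a section $q$ of the associated $\mathcal N$-bundle, and an identification of the quaternionic structure along $q$ with $\Lambda^-\mathcal M$. The section reduces the structure group to $H$, so that $\mathcal A=\nabla+\Phi$. Here $\nabla$ is an $H$-connection and $\Phi=\mathcal Dq$ is a one-form with values in the bundle $V$ with fibre $\mathfrak m$.

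Let $j_u$ and $J_u$, $u=1,2,3$, be corresponding local quaternionic triples on $T\mathcal M$ and $V$, with two-forms $\theta_u=g(j_u\cdot,\cdot)$ and $\Omega_u=\langle J_u\cdot,\cdot\rangle$. Repeated indices are summed. We scale $\mathcal N$ so that the $\mathfrak{sp}(1)$ part of its curvature is $-\frac\epsilon2\Omega_uJ_u$, as for the unit sphere and for hyperbolic space.

At $q$, the momentum map is a nonzero $H$-equivariant map $\mathfrak g\to\mathfrak{sp}(1)$, hence a multiple of the projection. Thus (1) becomes

$$\nabla|_{\mathfrak{sp}(1)}=\omega^-,\qquad \mathcal F^-=\frac{\epsilon c}{2}\,\theta_uJ_u,\qquad \Phi=J_u\,\Phi\,j_u, \tag{3}$$

where $\omega^-$ is the Levi-Civita connection of $\Lambda^-\mathcal M$. We use the first equation to define the $\mathfrak{sp}(1)$ part of $\nabla$. The remaining, $\mathfrak k$-valued part is called $B$.

Give $\mathrm{Hom}(T\mathcal M,V)$ the product $\langle a,b\rangle=\frac14\mathrm{tr}\,a^Tb$, and let $U$ be the subbundle of maps $\psi$ with $\psi j_u=J_u\psi$. For $\psi,\psi'\in U$, the endomorphism $\psi^T\psi'$ commutes with the $j_u$ and is therefore orthogonal to them. Hence $\mathrm{Hom}(T\mathcal M,V)$ is the orthogonal sum of $U,J_1U,J_2U,J_3U$. The operator $\Phi\mapsto J_u\Phi j_u$ equals $-3$ on the first summand and $+1$ on the others. The last equation in (3) is thus solved by

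$$\Phi=J_a\psi_a,\qquad \Psi=\theta_a\otimes\psi_a\in\Lambda^-\otimes U .$$

Introduce the Gram matrix $\Gamma(\Psi)_{ab}=\langle\psi_a,\psi_b\rangle$.

We have $\mathcal F=F_\nabla+\Phi\wedge\Phi+d_\nabla\Phi$, where $(\Phi\wedge\Phi)(X,Y)=[\Phi X,\Phi Y]$ is minus the pulled-back curvature of $\mathcal N$. Consider the three components of the second equation in (3).

For the $\mathfrak m$ component, define $\delta\psi=(\nabla_{e_i}\psi)e_i$ in an orthonormal frame. Extend $\delta$ to $\Lambda^-\otimes U$ by means of $\omega^-$, and put $\sigma=\delta\Psi$. Then

$$\tfrac12\,d_\nabla\Phi(e_i,j_ue_i)=J_aJ_u\sigma_a=-J_u(J_a\sigma_a)-2\sigma_u .$$

If this vanishes for all $u$, multiplying by $J_u$ and summing gives $J_a\sigma_a=0$, and then $\sigma=0$. So $(d_\nabla\Phi)^-=0$ is equivalent to $\delta\Psi=0$.

In spinor language $U$ and $V$ are the real parts of $S^+\otimes E$ and $S^-\otimes E$, and $\delta$ is a constant multiple of the Dirac operator. Its adjoint is $(\delta^*v)(X)=-\nabla_Xv+J_u\nabla_{j_uX}v$, whence

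$$\delta\delta^*=\nabla^*\nabla+\tfrac12J_uF_\nabla(e_i,j_ue_i). \tag{4}$$

Only the antiselfdual curvature enters. The same formula holds after twisting by $\Lambda^-$.

For the $\mathfrak{sp}(1)$ component, write $(\Phi^*\Omega_u)^-=m_{uv}\theta_v$. If $i_a$ are the imaginary unit quaternions,

$$m_{uv}=\langle J_u\Phi,\Phi j_v\rangle=\mathrm{Re}(i_ai_ui_bi_v)\,\Gamma(\Psi)_{ab}=2\Gamma(\Psi)_{uv}-\delta_{uv}\,\mathrm{tr}\,\Gamma(\Psi).$$

The antiselfdual curvature of $\omega^-$ is $-\frac12(W^-+s/12)_{uv}\theta_vJ_u$. The equation therefore reads $W^-+s/12=\epsilon(m-c)$. Taking the trace and solving for $\Gamma(\Psi)$ gives $\Gamma(\Psi)=\Gamma_g$.

Including the $\mathfrak k$ component, we find that (1) is equivalent to

$$F_B^-+(\Phi\wedge\Phi)^-_{\mathfrak k}=0,\qquad \delta\Psi=0,\qquad \Gamma_g=\Gamma(\Psi). \tag{5}$$

A Gram matrix is nonnegative, and $|\mathcal Dq|^2=\mathrm{tr}\,\Phi^T\Phi=4\,\mathrm{tr}\,\Gamma(\Psi)$. This proves i).

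<u>*Instantons with rapid decay*</u>

A generic instanton on $\mathbb R^4$ decays too slowly for our purpose. We need the following replacement.

*For each integer $n\geq1$ there is a $\kappa_0$ such that, for every $\kappa\ge\kappa_0$, there is a selfdual $SU(2)$ connection $A^*$ on $\mathbb R^4$ of charge $\kappa$ with these properties. Its holonomy over the unit ball is $SU(2)$. The operator $\delta$ coupled to $A^*$ through $\iota$ has three $L^2$-orthonormal zero modes $\psi_1^*,\psi_2^*,\psi_3^*$. In a trivialization over $|y|\ge1$,*

$$|\partial^lA^*|+|\partial^l\psi^*_a|\le C_l\,|y|^{-n-3},\qquad l=0,1,2,\dots \tag{6}$$

Recall the solutions of Jackiw, Nohl and Rebbi [14]. Given $\kappa+1$ distinct points $z_i$ and weights $w_i>0$, put $f(x)=\sum w_i|x-z_i|^{-2}$. The 't Hooft potential, which is linear in $\partial\log f$, is selfdual and extends to a smooth instanton of charge $\kappa$ on $S^4$.

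We choose the $z_i$ on the unit three-sphere so that $\sum w_ip(z_i)$ equals the mean of $p$ for all polynomials $p$ of degree at most $n+1$. This is possible for every large $\kappa$, by the usual argument for positive quadratures. The mean is strictly positive on nonzero nonnegative polynomial functions on $S^3$. It therefore lies in the interior of the convex cone generated by the point evaluations, and so in the interior of the cone generated by finitely many of them. Any larger finite set of points then carries strictly positive weights.

The Taylor coefficients of order $l$ of $|x-z|^{-2}$ at $x=0$ are polynomials of degree at most $l$ in $z\in S^3$. The mean of $|x-z|^{-2}$ over $S^3$ equals $1$ for $|x|<1$. Hence $f=1+O(|x|^{n+2})$, and the potential is $O(|x|^{n+1})$.

On $S^4$ the Dirac operator has no kernel on $S^-\otimes E$, by the Lichnerowicz formula. By the index theorem its real kernel on $S^+\otimes E$ has dimension at least $\kappa$ [15]. Vanishing of the $n$-jet at $x=0$ imposes a number of linear conditions independent of $\kappa$. For large $\kappa$, three independent zero modes satisfy them.

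Now apply the quaternionic inversion $y=x^{-1}$. Selfduality is conformally invariant, and zero modes go to zero modes, with a weight $|y|^{-3}$. This gives (6) for large $|y|$.

The holonomy groups of concentric balls are connected and increase with the radius. If none were $SU(2)$, the connection would be abelian, and its curvature would be a nonzero $L^2$ harmonic form on $\mathbb R^4$, which is impossible. A dilation and an orthonormalization complete the construction.

<u>*The instanton gas and its spectral gap*</u>

Fix $g_0$ and $\alpha$ as in ii), and write $\Gamma_0=\Gamma_{g_0}$. Choose $p$ so large that $\vartheta=1-\alpha-4/p>0$, and then an integer $n\ge30$ with $n\vartheta>5$. All scales are powers of one large number $L$:

$$\zeta=L^{-n},\qquad \ell=\zeta L^{-5},\qquad \rho=\ell/L. \tag{7}$$

The instantons will have size $\rho$ and spacing $\ell$, and $\zeta$ will bound the errors. Constants $C$ may depend on all the data just fixed, but not on $L$.

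Take a maximal $2\ell$-separated set $\{x_j\}$ in $(\mathcal M,g_0)$. The balls $B(x_j,\ell)$ are disjoint, and the balls $B(x_j,2\ell)$ cover $\mathcal M$ with bounded overlap. The Voronoi cells $\mathcal M_j$ partition $\mathcal M$ and lie between these two balls. The number of points lies between $C_0^{-1}\ell^{-4}$ and $C_0\ell^{-4}$, for a fixed $C_0$.

Given a large $k$, define $L$ by $k=C_0\kappa_0\ell^{-4}$. We can then write $k=\sum\kappa_j$ with integers $\kappa_0\le\kappa_j\le\lceil C_0^2\kappa_0\rceil$. Only finitely many model instantons are needed, so the constants in their estimates are uniform.

On $B(x_j,2\ell)$ use normal coordinates $x=\rho y$ and a radially parallel frame. Let $\eta_j$ be a cutoff at scale $L$, equal to $1$ for $|y|\le L/2$ and supported in $|y|<L$. Graft the model of charge $\kappa_j$ into $\Lambda^+\mathcal M$, using the trivialization in (6). On $1\le|y|\le L$ the new connection is $\eta_jA^*+(1-\eta_j)\omega^+$, and outside the balls it is $\omega^+$.

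The bundle $\Lambda^-$ is unchanged and $p_1(\Lambda^+)$ increases by $4k$, so the resulting $SO(4)$ bundle is $T_k$. Through $\iota$ we obtain a reference connection $\nabla=(\omega^-,B_0)$ in the sector $k$, with Dirac operator $\delta_0$.

Until the matter equations are solved, we measure derivatives, differential forms and volumes with $\hat g=\rho^{-2}g_0$, keeping the fibre metrics of $U$ and $V$. We write $\|\cdot\|_l$ for the resulting $C^{l,\alpha}$ norm. On $|y|\le2L$, the metric $\hat g$, the frame and the spin connection differ from the flat ones by $O(\ell^2)$, together with their derivatives. By (6), the curvature of $\nabla$ and its derivatives are bounded independently of $L$, so local elliptic estimates are uniform. Also

$$\|F^-_{B_0}\|_0+\|\mathrm{Riem}(\hat g)\|_0\le C\zeta. \tag{8}$$

Let $b$ be a $\mathfrak k$-valued one-form and $\varphi$ a section of $\Lambda^-\otimes U$, and set

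$$D(b,\varphi)=\big(\sqrt2\,d^-_{B_0}b,\ \delta_0\varphi\big).$$

We claim that $D$ has a right inverse $P$ with

$$\|Pf\|_1\le CL^8\|f\|_0. \tag{9}$$

By (4), (8) and the Weitzenböck formula for $d^-_{B_0}$ [16], we have $DD^*=\nabla^*\nabla+\mathcal R$ with $|\mathcal R|\le C\zeta$. This operator acts on sections $u$ of the bundle with fibre $\Lambda^-\otimes(\mathfrak k\oplus\mathfrak m)$.

For a model instanton this bundle has no nonzero parallel section over the unit ball, since the principal $SU(2)$ has no fixed vectors. Rellich's lemma then gives

$$\int_{|y|\le1}|u|^2\le C\int_{|y|\le1}|\nabla u|^2 ,$$

and the inequality survives the $O(\ell^2)$ perturbation. Next integrate $d|u|$ along rays starting in $\frac12\le|y|\le1$. By Cauchy–Schwarz, the convergence of $\int_{1/2}^\infty r^{-3}dr$, and Kato's inequality,

$$\int_{|y|\le2L}|u|^2\le CL^4\Big(\int_{|y|\le1}|u|^2+\int_{|y|\le 2L}|\nabla u|^2\Big).$$

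Summing over $j$ yields the gap

$$\int|\nabla u|^2\ge4\gamma^2\int|u|^2,\qquad \gamma=C^{-1}L^{-2}. \tag{10}$$

To obtain bounds independent of the total volume we use exponential weights, as in [17]. For $z\in\mathcal M$ let $w=e^{-\gamma\,\mathrm{dist}(z,\cdot)}$. Since $\zeta\ll\gamma^2$,

$$\int\langle DD^*u,w^2u\rangle=\int|\nabla(wu)|^2-|dw|^2|u|^2+\langle\mathcal Rwu,wu\rangle\ \ge\ \gamma^2\int|wu|^2 .$$

So the self-adjoint elliptic operator $DD^*$ is invertible. Balls of radius $r$ have volume at most $Cr^4$, so $\|w\|_{L^2}\le C\gamma^{-2}$. Consequently

$$\|wu\|_{L^2}\le C\gamma^{-4}\sup|DD^*u| .$$

The interior Schauder estimate on the unit ball about $z$ now gives $\|u\|_2\le CL^8\|DD^*u\|_0$. Thus $P=D^*(DD^*)^{-1}$ satisfies (9).

<u>*The matter equations for a given metric*</u>

Let $\lambda_0>0$ be half the least eigenvalue of $\Gamma_0$ on $\mathcal M$. Assign to each point $x_j$ a symmetric matrix $t_j$ with $|t_j-\Gamma_0(x_j)|\le\lambda_0$ in operator norm. Define $\Psi_t$, supported in the balls $B(x_j,\ell)$, by

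$$\psi_a=\mu_j\,\eta_j\,(t_j^{1/2})_{ab}\,\psi_b^*(y),\qquad \mu_j^2=\rho^{-4}\,\mathrm{vol}_{g_0}(\mathcal M_j)\le CL^4 .$$

Let $\langle\cdot\rangle_j$ denote the mean over $\mathcal M_j$, taken in the radial frame. From (6) and the orthonormality of the $\psi^*_a$,

$$\|\Psi_t\|_1\le CL^2,\qquad \|\delta_0\Psi_t\|_0\le CL^2\zeta,\qquad \langle\Gamma(\Psi_t)\rangle_j=t_j+O(\zeta). \tag{11}$$

We vary the metric as $g_h=g_0\big((1+h)\,\cdot,(1+h)\,\cdot\big)$, where $h$ is a symmetric endomorphism with

$$\|h\|_{W^{1,p}}\le\zeta,\qquad \|h\|_{W^{2,p}}\le L^5. \tag{12}$$

Sobolev norms always refer to $g_0$. The isometry $1+h$ identifies the bundles $\Lambda^-$ and $U$ of $g_h$ with those of $g_0$, so $\Gamma(\Psi)$ does not involve $h$. Sobolev embedding gives $\|h\|_1\le C(\zeta+\rho L^5)\le C\zeta$.

Put

$$X=(b,\varphi),\qquad B=B_0+b,\qquad \Psi=L^{12}\,\Xi,\qquad \Xi=L^{-12}\Psi_t+\varphi .$$

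The first two equations of (5) for the metric $g_h$ take the form $DX+\mathcal E(X)=0$, with

$$
\begin{aligned}
\mathcal E_1&=\sqrt2\,F_{B_0}^-+b*b+h*F_B+\rho^2L^{24}\,\Xi*\Xi,\\
\mathcal E_2&=L^{-12}\delta_0\Psi_t+h*\nabla\Xi+\nabla h*\Xi+b*\Xi .
\end{aligned}
$$

Each $*$ is a bilinear contraction whose coefficients are fixed smooth functions of $h$. The factor $\rho^2$ arises because $\Phi$ is a one-form, whose norm is multiplied by $\rho$ under the rescaling. The term $\nabla h*\Xi$ is the change of the spin connection.

By (7), (8) and (11), $\|\mathcal E(0)\|_0\le C\zeta$. On the ball $\|X\|_1\le L^{-10}$ we have $\|\Xi\|_1\le CL^{-10}$, so there

$$\|\mathcal E(X)-\mathcal E(X')\|_0\le C(L^{-10}+\zeta+\rho^2L^{14})\|X-X'\|_1\le CL^{-10}\|X-X'\|_1 .$$

By (9), the map $X\mapsto-P\mathcal E(X)$ has Lipschitz constant $CL^{-2}$ on this ball, and it moves the centre by at most $CL^8\zeta\le CL^{-22}$. For large $L$ it therefore has a unique fixed point, with $\|X\|_1\le CL^8\zeta$.

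The fixed point solves the matter equations, lies in the range of $D^*$, and depends continuously on $h\in C^{1,\alpha}$ and on $t$. Since $\sup|\Psi-\Psi_t|\le CL^{20}\zeta\le CL^{-10}$, (11) gives

$$\sup|\Gamma(\Psi)|\le CL^4,\qquad \langle\Gamma(\Psi)\rangle_j=t_j+O(L^{-8}). \tag{13}$$

<u>*The equation for the metric*</u>

We return to the metric $g_0$ and write $\Gamma_{g_h}=\Gamma_0+\mathcal Lh+\mathcal Z(h)$, where $\mathcal L$ is the linearization.

At a unit covector $\xi$, the symbol of the linearization of $W^-+s/12$ sends $h$ to a nonzero multiple of the matrix $g_0(h\,j_u\xi,j_v\xi)$. The vectors $j_u\xi$ are orthonormal, so this symbol is onto. Since $\Gamma_g$ is an invertible affine function of $W^-+s/12$, the symbol of $\mathcal L$ is onto as well.

Hence $\mathcal L\mathcal L^*$ is elliptic, and $\ker\mathcal L^*$ is finite dimensional and consists of smooth sections. Let $\Pi$ be the $L^2$ projection onto it, and let $Q=\mathcal L^*(\mathcal L\mathcal L^*)^{-1}(1-\Pi)$. Then $\mathcal LQ=1-\Pi$, and $Q$ is bounded from $W^{-1,p}$ to $W^{1,p}$ and from $L^p$ to $W^{2,p}$. These operators do not depend on $L$.

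Curvature is linear in the second derivatives of the metric. Moving one derivative outside, we can write

$$\mathcal Z(h)=\mathrm{div}(h*\nabla h)+\nabla h*\nabla h+h*h ,$$

where the coefficients may now also depend on the point of $\mathcal M$. For $p>4$ one has $W^{1,p}\subset C^0$ and $L^{p/2}\subset W^{-1,p}$. Therefore, for small $\|h\|_{W^{1,p}}$,

$$\|\mathcal Z(h)\|_{W^{-1,p}}\le C\|h\|^2_{W^{1,p}},\qquad \|\mathcal Z(h)\|_{L^p}\le C\|h\|_{W^{1,p}}\|h\|_{W^{2,p}}, \tag{14}$$

and $\mathcal Z$ is continuous from $C^1$ to $W^{-1,p}$.

The source $\Gamma(\Psi)$ is large and concentrated at the cores, but $h$ responds mainly to its cell averages. To make this precise, let $Y$ be a bounded section of $\mathrm{Sym}^2\Lambda^-$, and let $\bar Y$ equal $\langle Y\rangle_j$ on $\mathcal M_j$. When $Y-\bar Y$ is paired with a test section $f$, we may subtract from $f$, on each cell, its mean over $B(x_j,2\ell)$. The Poincaré inequality on these balls bounds the pairing by $C\ell\sup|Y|\,\|f\|_{W^{1,1}}$. Thus

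$$\|Y-\bar Y\|_{W^{-1,p}}\le C\ell\,\sup|Y|. \tag{15}$$

Let $\mathcal X$ be the set of triples $(h,\tau,t)$ such that $h$ obeys (12), $\tau\in\ker\mathcal L^*$ has $\sup|\tau|\le\zeta$, and $|t_j-\Gamma_0(x_j)|\le\lambda_0$ for all $j$. The parameter $\tau$ will absorb the cokernel of $\mathcal L$. The set $\mathcal X$ is convex, and it is compact when $h$ is given the $C^{1,\alpha}$ topology. On $\mathcal X$ this topology coincides with that of $W^{1,p}$.

For a point of $\mathcal X$, take the matter solution $\Psi$ found above and put

$$Y=\Gamma(\Psi)-\Gamma_0-\tau,\qquad S=Y-\bar Y-\mathcal Z(h).$$

Consider the map

$$(h,\tau,t_j)\ \longmapsto\ \big(QS,\ -\Pi S,\ t_j-\langle Y\rangle_j\big). \tag{16}$$

Using (12)–(15) and $\ell L^4=\zeta/L$, we find

$$\|S\|_{W^{-1,p}}\le C(\ell L^4+\zeta^2)\le C\zeta/L,\qquad \|S\|_{L^p}\le C(L^4+\zeta L^5)\le CL^4 .$$

For large $L$, then, $QS$ obeys (12) and $\sup|\Pi S|\le\zeta$. By (13),

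$$t_j-\langle Y\rangle_j=\Gamma_0(x_j)+O(L^{-8}).$$

So (16) maps $\mathcal X$ into itself. It is continuous, because $S$ is continuous with values in $W^{-1,p}$. By Schauder's theorem it has a fixed point.

At the fixed point $\bar Y=0$, and

$$\mathcal Lh=S-\Pi S=S+\tau=\Gamma(\Psi)-\Gamma_0-\mathcal Z(h).$$

This is the last equation of (5).

The solution is smooth. By construction $h=\mathcal L^*v$ with $v\in W^{4,p}$, and $X=D^*u$ with $u\in C^{2,\alpha}$. The metric equation is a fourth order system for $v$, and the matter equations are a second order system for $u$. Both are linear in the highest derivatives, with leading coefficients depending only on $h$. Both are elliptic, since $\sup|h|$ is small.

Suppose $h,X\in C^{l,\alpha}$, as we know for $l=1$. The remaining terms of the first system depend on $(h,\nabla h,X)$ and lie in $C^{l-1,\alpha}$, so $h\in C^{l+1,\alpha}$. The remaining terms of the second system then lie in $C^{l,\alpha}$, so $X\in C^{l+1,\alpha}$. Induction gives smoothness.

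By the Gagliardo–Nirenberg inequality and (12),

$$\|h\|_{C^{1,\alpha}(g_0)}\le C\|h\|_{W^{1,p}}^{\vartheta}\|h\|_{W^{2,p}}^{1-\vartheta}\le CL^{5-n\vartheta}\longrightarrow0 .$$

By (14), $\Gamma_{g_h}\to\Gamma_0$ as distributions. Hence $|\mathcal Dq|^2$ converges weakly to $4\,\mathrm{tr}\,\Gamma_0>0$, and $\mathcal Dq\not\equiv0$ for large $k$. This proves the first part of ii).

The characterization of limits follows. By (14), $C^1$ convergence of metrics to any smooth metric implies weak convergence of $\Gamma_g$, so the inequality in i) passes to the limit. Conversely, for a constant $r>0$,

$$\Gamma_{r^2g}=r^{-2}\,\Gamma_g+(r^{-2}-1)\,c. \tag{17}$$

If $\Gamma_g\ge0$, then (17) is strictly positive for $r$ close to $1$ on the appropriate side. The first part of ii) applies to these metrics, and a diagonal sequence converges to $g$.

To prove iii), it remains to decide when a metric with $\Gamma_g>0$ exists.

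- If $c<0$, then (17) is positive for any $g$ once $r$ is large.
- If $c>0$ and $\epsilon=+1$, we use the theorem of Seshadri and Catino [18]: for every real $a$, every closed oriented four-manifold has a smooth metric with $s+a|W|<0$. For large $a$ such a metric has $W^--s/6>0$, and (17) is positive for small $r$.
- If $c>0$ and $\epsilon=-1$, a metric with $s/6-W^->0$ has $\Gamma_{r^2g}>0$ for small $r$. Conversely, by i), every solution has $s/6-W^-\ge2c>0$.

In each case ii) supplies the solutions, and iii) is proved.

We close with the simplest model, $\mathcal N=S^4$ and $G=SO(5)$. Here $V$ is any oriented rank four bundle with $\Lambda^-V\cong\Lambda^-\mathcal M$. By the Dold–Whitney classification [19] it is one of the $T_k$, and its Pontryagin number is $3\,\mathrm{sign}(\mathcal M)+2k$. Thus *every* admissible sector of large Pontryagin number contains a solution.

These solutions are irreducible. By (3), the holonomy algebra of $\mathcal A$ contains $\mathfrak{sp}(1)$, under which $\mathfrak m=\mathbb R^4$ is irreducible and occurs only once in $\mathfrak{so}(5)$. The holonomy algebra therefore either contains $\mathfrak m$, and is all of $\mathfrak{so}(5)$, or lies in $\mathfrak{so}(4)$. In the second case $q$ spans its only fixed line and is parallel, which contradicts $\mathcal Dq\not\equiv0$. In particular $S^2\times S^2$, $\overline{\mathbb{CP}}{}^2$ and the K3 surface with its complex orientation, none of which admits a metric with $W^-=0$, all carry infinitely many topologically distinct gauged hyperinstantons with holonomy $SO(5)$.
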